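\documentclass[leqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{corollary}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}

\title[Lagrangian classes on HK manifolds]{Lagrangian classes on hyper-K\"ahler sixfolds and O'Grady tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

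\begin{document}

\begin{abstract}
Conjectures of Voisin and O'Grady predict that every projective hyper-K\"ahler manifold contains Lagrangian subvarieties. We prove the numerical form of this prediction for all known hyper-K\"ahler sixfolds and for O'Grady's tenfolds, with any polarization: in each codimension up to half the dimension, some non-zero coisotropic class is a limit of effective classes. We also prove that any two Lagrangian subvarieties of a projective manifold of OG10 type are joined by a chain of rational curves. Hence such a manifold has at most one rational equivalence orbit of dimension five.
\end{abstract}

\maketitle

\section*{Introduction}

A hyper-K\"ahler (HK) manifold is a compact K\"ahler manifold $X$ with trivial fundamental group whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. We write $\dim X=2n$, and $q$ for the Beauville--Bogomolov--Fujiki form on $H^2(X,\Z)$. The known deformation types are $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, OG6 and OG10.

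A subvariety $Z\subset X$ of codimension $k\le n$ is \emph{coisotropic} if $\sigma^{n-k+1}$ vanishes on its smooth locus, and \emph{Lagrangian} if moreover $k=n$. Let $S_kX$ be the set of points whose orbit under rational equivalence has dimension at least $k$. Voisin conjectured that, for projective $X$, the set $S_kX$ contains a subvariety of codimension $k$, and she showed that such a subvariety is coisotropic \cite[Conjecture 0.4, Theorem 1.3]{Vo1}. O'Grady conjectured that $X$ is covered by Lagrangian subvarieties (cf.\ \cite{Vo2}, \cite[Conjecture 1.10]{GLZ}).

The essential case is that of Picard number one. Uniruled divisors were constructed there, for many polarizations, by Charles, Mongardi and Pacienza \cite{CMP} (see also \cite{MP,Be}). On a fourfold, such a divisor contains ruled surfaces, which are Lagrangian \cite{OSY}, and Ottem observed that Lagrangian surfaces lie on the boundary of the pseudo-effective cone \cite[Proposition 14]{Ot}. In dimension at least six, the constructions of Lagrangian subvarieties that we know of require extra structure. They use a Lagrangian fibration \cite{Lin}, a birational contraction \cite{DR}, an antisymplectic involution \cite{FMOS}, or a moduli description attached to a surface or a Fano variety \cite{Vo1,GLZ}.

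Both conjectures have a numerical consequence. Following Voisin, call a class $\theta\in H^{2k}(X,\R)$ \emph{coisotropic} if $\sigma^{n-k+1}\theta=0$. A subvariety is coisotropic exactly when its class is \cite[Section 1.1]{Vo1}. A class is \emph{pseudo-effective} if it is a limit of classes of effective $\R$-cycles. If the conjectures hold, the pseudo-effective cone must contain non-zero coisotropic classes. This is not a formal matter: on the variety of lines of a very general cubic fourfold, the pseudo-effective cone of surfaces is strictly smaller than the nef cone \cite{Ot}. Our first result settles the numerical question in the first open dimension, for all known types, and for OG10.

\begin{maintheorem}\label{A}
Let $X$ be a projective HK manifold of type $\mathrm{K3}^{[3]}$, $\mathrm{Kum}_3$, $\mathrm{OG6}$ or $\mathrm{OG10}$. Let $h$ be an ample class, and let $2\le k\le n$.
\begin{enumerate}
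\item There is a non-zero pseudo-effective class $\theta\in H^{2k}(X,\R)$ with $\lambda^{n-k+1}\theta=0$ for every isotropic $\lambda\in H^2(X,\C)$ orthogonal to $h$. In particular, $\theta$ is coisotropic.
\item For every $\varepsilon>0$ there is an irreducible subvariety $Z\subset X$ of codimension $k$ with
\[
0\le\int_Z(\sigma\bar\sigma)^{n-k+1}h^{k-2}\le\varepsilon\int_Zh^{2n-k}.
\]
\end{enumerate}
\end{maintheorem}

For two of these types the class is explicit. Let $\kappa\in\Sym^2(h^\perp)\subset H^4(X,\Q)$ be the inverse of the form $q|_{h^\perp}$.

\begin{corollary}\label{cor1}
For every polarized manifold $(X,h)$ of type $\mathrm{K3}^{[3]}$, respectively $\mathrm{OG10}$, the class
\[
h^3-\tfrac18\,q(h)\,h\kappa,\qquad\text{respectively}\qquad h^5-\tfrac25\,q(h)\,h^3\kappa+\tfrac1{45}\,q(h)^2\,h\kappa^2,
\]
is pseudo-effective. If $(X,h)$ is very general, it spans an extremal ray of the pseudo-effective cone.
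\end{corollary}

\begin{Rem*}
We do not prove that a multiple of $\theta$ is effective. Theorem \ref{A} therefore falls short of the conjectures of Voisin and O'Grady themselves. Our method also does not reach the Lagrangian class on $\mathrm{K3}^{[n]}$ or $\mathrm{Kum}_n$ for $n\geq4$ (see Section \ref{final}).
\end{Rem*}

Our second result concerns uniqueness. Voisin conjectured that the sets $S_kX$ split the Bloch--Beilinson filtration on zero-cycles \cite[Introduction]{Vo1}. For $k=n$ this predicts that all points of $S_nX$ have the same class, as happens on a K3 surface. The analogous independence statement for uniruled divisors is proved in \cite{CMP}.

\begin{maintheorem}\label{B}
Let $X$ be any projective HK manifold of $\mathrm{OG10}$ type. Any two Lagrangian subvarieties of $X$ meet or are joined by a chain of rational curves. Consequently all points of $S_5X$ are rationally equivalent, and if $S_5X$ is non-empty it meets every Lagrangian subvariety.
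\end{maintheorem}

Both theorems come from the Lagrangian subvarieties of $X\times X$ made of pairs of points joined by rational curves. For fourfolds, the correspondence attached to one family of rational curves was studied by Oberdieck, Shen and Yin \cite{OSY}, who showed that the Lagrangian class is an eigenvector. Convolution of Lagrangian correspondences is a standard tool for symplectic resolutions \cite{MO}. We use the hyper-K\"ahler metric to compare the action of these correspondences in different degrees. We then iterate them, as one does to define dynamical degrees.

\subsection*{Organization of the paper}
\begin{enumerate}
\item Section \ref{prelim} collects what we need on cohomology and on correspondences.
\item Section \ref{uniruled} constructs a uniruled divisor for every polarization.
\item Section \ref{degrees} proves inequalities between the degrees of a correspondence.
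\item Section \ref{gaps} proves Theorem \ref{A} and Corollary \ref{cor1}.
\item Section \ref{chains} proves Theorem \ref{B} and gives examples.
\item Section \ref{final} contains two questions.
\end{enumerate}

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a complex projective HK manifold of dimension $2n$ with $b=b_2(X)\ge7$. The class $h$ is ample, and $T=h^\perp\subset H^2(X,\Q)$. A \emph{subvariety} is closed and irreducible.

\subsection{The Looijenga--Lunts--Verbitsky algebra}\label{llv}
We recall some results of \cite{LL,Ve}, in the form given in \cite{Ta,GKLR}. Let $\widetilde H=\Q\alpha\oplus H^2(X,\Q)\oplus\Q\beta$, where $\alpha,\beta$ are isotropic, orthogonal to $H^2$, and $q(\alpha,\beta)=-1$. For $\lambda\in H^2$ with $q(\lambda)\neq0$, the cup product $e_\lambda$ has a dual Lefschetz operator $f_\lambda$. These operators generate a Lie algebra $\g\cong\so(\widetilde H)$. Its subalgebra $\so(H^2)$ acts on $H^*(X)$ by derivations. On even cohomology, $\g$ preserves the pairing
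\[
(x,y)=(-1)^k\int_Xxy,\qquad x\in H^{2k}(X).
\]

The subring $SH\subset H^*(X)$ generated by $H^2$ is the irreducible module $V_{(n)}$ of harmonic elements of $\Sym^n\widetilde H$. Under this identification $\exp(\lambda)$ corresponds to $u_\lambda^n/n!$, where $u_\lambda=\alpha+\lambda+\frac12q(\lambda)\beta$. The pairing becomes a non-zero multiple of the one defined by $(u^n,v^n)=q(u,v)^n$.

Write $V=\widetilde H$ for the standard module. By Green, Kim, Laza and Robles \cite{GKLR}, the even cohomology decomposes as follows:
\begin{equation}\label{table}
\begin{aligned}
\mathrm{K3}^{[3]}&:\ V_{(3)}\oplus V_{(1,1)}, &\qquad \mathrm{Kum}_3&:\ V_{(3)}\oplus V_{(1,1)}\oplus V^{16}\oplus\Q^{240},\\
\mathrm{OG10}&:\ V_{(5)}\oplus V_{(2,2)}, & \mathrm{OG6}&:\ V_{(3)}\oplus V_{(1,1,1)}\oplus V^{135}\oplus\Q^{240}.
\end{aligned}
\end{equation}

\subsection{Coisotropic classes}
Put $\widetilde T=\Q\alpha\oplus T\oplus\Q\beta$. The operators $e_\lambda,f_\lambda$ with $\lambda\in T$ generate $\g_T=\so(\widetilde T)$.

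\begin{Def}
For $0\le k\le n$, let $M_k\subset H^{2k}(X,\R)$ be the space of classes killed by $\so(T)$ and by all $f_\lambda$, $\lambda\in T$. We endow it with the form $\langle x,y\rangle=\int_Xxy(\sigma\bar\sigma)^{n-k}$.
\end{Def}

A non-zero element of $M_k$ is a lowest weight vector. It generates the $\g_T$-module of harmonic elements of $\Sym^{n-k}\widetilde T$, so it is killed by $\sigma^{n-k+1}$. By the branching rule for orthogonal Lie algebras, a summand $V_{(a_1,a_2,\dots)}$ of the even cohomology contributes one dimension to $M_k$ if
\begin{equation}\label{branch}
a_1\ge n-k\ge a_2\quad\text{and}\quad a_3=0,
\end{equation}
and contributes nothing otherwise. In particular $SH=\bigoplus_{k=0}^nSH_k$ is an orthogonal sum of pairwise non-isomorphic simple $\g_T$-modules, with $SH_k$ generated by a class $z_k\in M_k$. These are the classes of \cite[Theorem 1.7]{Vo1}. They are polynomials in $h$ and $\kappa$, which we normalize to have leading term $h^k$.

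The Fujiki relation gives a constant $C>0$ such that, for $a+l+r=n$,
\begin{equation}\label{fujiki}
\int_Xh^{2a}\kappa^l(\sigma\bar\sigma)^r=C\,(2a-1)!!\,q(h)^a\,r!\,q(\sigma,\bar\sigma)^r\prod_{i=0}^{l-1}(b-1+2r+2i).
\end{equation}
Solving $\sigma^{n-k+1}z_k=0$ with this formula, we find for $n=3$
\[
z_2=h^2-\frac{q(h)}{b+3}\,\kappa,\qquad z_3=h^3-\frac{3q(h)}{b+1}\,h\kappa .
\]
For OG10 we find that $z_5$ is the second class in Corollary \ref{cor1}. In these three cases \eqref{fujiki} also gives $\langle z_k,z_k\rangle=\langle z_k,h^k\rangle>0$.

On a manifold of type $\mathrm{Kum}_3$ let $G\cong(\Z/4)^4$ be the group of automorphisms obtained by deforming the translations \cite[Theorem 2.1]{HT}. It acts trivially on $H^2$, so it commutes with $\g$. For the other types put $G=1$.

\begin{Lem}\label{mult}
One always has $M_1=\R h$. Moreover:
\begin{enumerate}
\item for $\mathrm{OG10}$ one has $M_k=\R z_k$ for $k=2,4,5$, and for $\mathrm{K3}^{[3]}$ one has $M_3=\R z_3$;
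\item the form $\langle\,,\rangle$ is positive definite on $M_3^G$ for $\mathrm{K3}^{[3]}$ and $\mathrm{Kum}_3$, and on $M_2$ for $\mathrm{OG6}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first assertion is clear, and (1) follows from \eqref{table} and \eqref{branch}. This also proves (2) for $\mathrm{K3}^{[3]}$.

Let $n=3$, and let $x\ne0$ be a real class of degree $4$ in the $V$-isotypic part. It is primitive of type $(2,2)$, so $\int x^2h^2>0$ by the Hodge--Riemann relations. Also $q(h)\,x\sigma\bar\sigma=q(\sigma,\bar\sigma)\,xh^2$. Thus $x\in M_2$ and $hx\in M_3$ have positive square. Distinct isotypic parts are orthogonal. For OG6, the space $M_2$ is spanned by $z_2$ and the classes $x$, which proves the claim.

For $\mathrm{Kum}_3$ it remains to see that $H^*(X)^G$ has no trivial $\g$-summand. If $X$ is the generalized Kummer variety of an abelian surface $A$, then $H^*(X)^G\otimes H^*(A)\cong H^*(A^{[4]})$. G\"ottsche's formula \cite{Go} shows that $(H^4(X)^G,H^6(X)^G)$ has dimensions $(36,113)$. The modules $V_{(3)}$, $V_{(1,1)}$, $V$, $\Q$ contribute $(28,84)$, $(7,22)$, $(1,7)$, $(0,1)$. The only possibility is $V_{(3)}\oplus V_{(1,1)}\oplus V$.
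\end{proof}

\subsection{Chain correspondences}\label{chaincorr}
Write $x\sim y$ if $x=y$ or if $x,y\in X$ are joined by a chain of rational curves. This equivalence relation is a countable union of closed subsets of $X\times X$, and it is preserved under specialization in projective families. We call a subvariety of $X\times X$ \emph{admissible} if it is contained in this relation. Subscripts $1,2$ denote pullbacks from the two factors. By Mumford's theorem, $\sigma_1=\sigma_2$ on any admissible subvariety, so its dimension is at most $2n$.

\begin{Def}
A \emph{chain correspondence} is an admissible subvariety $\Lambda\subset X\times X$ of dimension $2n$. Its \emph{level} is the codimension of $\mathrm{pr}_1(\Lambda)$ in $X$.
\end{Def}

For example, the pairs of points on a common ruling curve of a uniruled prime divisor form a chain correspondence of level $1$.

Let $\Lambda$ have level $c$. At a general point, its tangent space is a Lagrangian subspace $L\subset V_1\oplus V_2$ for $\sigma_1-\sigma_2$, where $V_1,V_2$ are the two tangent spaces of $X$. Put $K_i=L\cap V_i$. Then $K_i$ is isotropic, the projection of $L$ to $V_i$ is $K_i^{\perp_\sigma}$, and $L$ induces a symplectic isomorphism
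\begin{equation}\label{reduction}
K_1^{\perp_\sigma}/K_1\cong K_2^{\perp_\sigma}/K_2 .
\end{equation}
Hence $\dim K_1=\dim K_2=c$, and $W=\mathrm{pr}_1(\Lambda)$ is coisotropic. The general leaves of the kernel of $\sigma|_W$ are open in components of fibres of $\mathrm{pr}_2|_\Lambda$. So they are algebraic, and each lies in a single class of $\sim$.

Let $B$ be a resolution of the closure, in the Hilbert scheme, of the family of closures of general leaves. It has dimension $2m$, with $m=n-c$. Let $U\subset B\times X$ be the universal family, which is flat over $B$ and birational to $W$. We call $B$ the \emph{leaf space} of $W$. By specialization every fibre $U_b$ lies in one class of $\sim$. By \cite[Lemma 1.1]{Vo1} there is a holomorphic $2$-form $\tau$ on $B$ which agrees with $\sigma$ on $U$. It is generically non-degenerate.

For a finite union of such $W$ of the same codimension, the leaf space is the disjoint union of the leaf spaces. Call a subvariety $N\subset B\times B$ \emph{admissible} if $U_b$ and $U_{b'}$ lie in the same class of $\sim$ for all $(b,b')\in N$.

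\begin{Lem}\label{dominant}
If an admissible subvariety $N\subset B\times B$ dominates a component of $B$ under one projection, then it does so under the other, and $\dim N=2m$.
\end{Lem}

\begin{proof}
Pulling back to $U\times U$ shows that $\tau_1=\tau_2$ on $N$. A projection dominates a component exactly when the pullback of $\tau^m$ is non-zero, which gives the first claim. Then $N$ is isotropic and meets the open set where $\tau_1-\tau_2$ is symplectic, so $\dim N\le2m$.
\end{proof}

We call such an $N$ \emph{dominant}.

\section{Uniruled Divisors}\label{uniruled}

We need one chain correspondence of level $1$ to start from. For $\mathrm{K3}^{[3]}$ the next statement is contained in \cite{CMP}, and other cases are in \cite{MP,Be}. We give a uniform proof. It follows the method of Bogomolov and Mumford, deforming a union of two rational curves by means of \cite[Proposition 3.1]{CMP}.

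\begin{Prop}\label{existence}
Every projective HK manifold of one of the four types in Theorem \ref{A} contains a uniruled divisor.
\end{Prop}

\begin{proof}
\emph{Step 1: a special deformation.} Take $h$ primitive. The lattice $H^2(X,\Z)$ has three hyperbolic planes as an orthogonal summand. Applying an isometry of that summand, we may assume that two of the planes are orthogonal to $h$. Let $g$ be the isometry which is $-1$ on these two planes and $1$ on their complement. It has determinant $1$, preserves the orientation of positive three-spaces, and acts trivially on the discriminant group. So $g$ is a monodromy operator \cite{Ma1,Ma3,MR,On}, and it fixes $h$.

Let $u,u'$ be a standard basis of one of the two planes, and let $K$ be a large integer. Put
\[
w=u'-\tfrac12K^2q(h)\,u,\qquad \ell_\pm=Kh\pm w .
\]
The classes $\ell_\pm$ are isotropic and are exchanged by $g$. In the connected period domain of $(X,h)$, the hyperplane section $w^\perp$ is connected and $g$-invariant. Let $X_0$ be a marked deformation of $X$ whose period is a very general point of it. Then $\mathrm{NS}(X_0)=\Z h\oplus\Z w$.

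A class $xh+yw$ has square $q(h)(x^2-K^2y^2)$, which is at most $-K$ if it is negative. The primitive classes defining walls of the ample cone have bounded square \cite{AV}. So for large $K$ the ample cone of $X_0$ is its positive cone. In particular $(X_0,h)$ is a polarized deformation of $(X,h)$ \cite[Section 7]{Ma1}. The nef classes $\ell_\pm$ define Lagrangian fibrations $\pi_\pm\colon X_0\to\mathbf P^n$ \cite{BM,Ma2,Mat,Yo,MR,MOn}.

\emph{Step 2: two rulings.} The discriminant of $\pi_\pm$ is a non-empty hypersurface. A general singular fibre is either covered by rational curves or a multiple fibre \cite{Hw,HO}. There are no multiple fibres in codimension one \cite{KV,KOS}. Hence some prime divisor is covered by rational curves contracted by $\pi_\pm$. Their class is $a\,q(\ell_\pm,\cdot)$ for some $a>0$.

Let $A_\pm$ be the set of numbers $a$ which occur in this way. Relative Hilbert schemes have countably many components, so $A_\pm$ does not depend on the very general period in $w^\perp$. Composing the marking with $g$ gives $A_+=A_-$. We therefore have uniruled prime divisors $E_\pm$ whose general ruling curves $R_\pm$ have classes $a\,q(\ell_\pm,\cdot)$ with the same $a$.

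The divisor $E_\pm$ misses the smooth fibres of $\pi_\pm$. So $q(E_\pm,\ell_\pm)=0$, and $E_\pm$ is a positive multiple of $\ell_\pm$. Thus $E_+\neq E_-$ and $R_+\cdot E_->0$.

\emph{Step 3: deformation.} Let $B_\pm$ be the leaf space of $E_\pm$. Every $R_+$ meets $E_-$. So the pairs of intersecting curves in $B_+\times B_-$ have a component which dominates $B_+$. By Lemma \ref{dominant}, any such component dominates $B_-$ and has dimension $2n-2$. Gluing the two curves gives a family of stable maps of genus $0$ and class $2aK\,q(h,\cdot)$, birational onto their images.

Let $M$ be a component of the space of stable maps containing this family. If the general domain in $M$ were irreducible, the curves would sweep out an irreducible uniruled set containing $E_+\cup E_-$. This is impossible, since $X_0$ is not uniruled. So the general domain has two components. For the same reason they sweep out $E_+$ and $E_-$, and hence they are ruling curves. Therefore $\dim M=2n-2$.

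By \cite[Proposition 3.1]{CMP}, a component of this dimension extends over a finite cover of the base of any projective deformation in which the curve class stays algebraic. Apply this to the polarized deformations of $(X_0,h)$. The evaluation map is quasi-finite at a general point of the universal curve over $M$, and this is an open condition. So the deformed curves sweep out a divisor. Uniruled divisors specialize, and so $X$ contains one.
\end{proof}

\section{Degrees of Chain Correspondences}\label{degrees}

For a chain correspondence $\Lambda$, put $\delta_k(\Lambda)=\int_\Lambda h_1^kh_2^{2n-k}$. We write $F\asymp F'$ when each side is at most a constant times the other, with constants independent of $\Lambda$.

\begin{Prop}\label{pointwise}
Let $\Lambda$ be a chain correspondence of level $c$. There are unique real numbers $m_j=m_j(\Lambda)$ with
\begin{equation}\label{defm}
\int_\Lambda(sh_1+th_2)^{2n}=\Big(\int_Xh^{2n}\Big)\sum_{j=0}^n\binom nj m_j\,(2st)^j(s^2+t^2)^{n-j}.
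\end{equation}
They satisfy $m_j=0$ for $j<c$, $m_c>0$, and
\begin{equation}\label{ineq}
(j+1-c)\,m_{j+1}\ge(j+1)\,m_j\qquad(c\le j<n).
\end{equation}
In particular $m_0\le\dots\le m_n$, and $\delta_k=\delta_{2n-k}\asymp m_k$ for $k\le n$.
\end{Prop}

\begin{proof}
Let $\omega$ be the Ricci-flat K\"ahler form in the class $h$. Together with $\sigma$, it makes each tangent space of $X$ a quaternionic Hermitian space. We use the notation of \eqref{reduction} at a general point of $\Lambda$.

Let $V_i'$ be the orthogonal complement of the quaternionic span of $K_i$. Then $K_i^{\perp_\sigma}=K_i\oplus V_i'$. So $L$ is the sum of $K_1$, $K_2$, and the graph of a symplectic isomorphism $V_1'\to V_2'$. The singular values of a symplectic map come in pairs $a_i,a_i^{-1}$, for $1\le i\le n-c$. Hence, in a suitable basis of $L$, the form $s\omega_1+t\omega_2$ is diagonal. Its entries are $s$ and $t$, each $c$ times, and the numbers $s+a_i^{\pm2}t$. Therefore
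\[
(s\omega_1+t\omega_2)^{2n}|_\Lambda=(2st)^c\prod_{i=1}^{n-c}(s^2+t^2+2x_ist)\,d\mu,\qquad x_i=\tfrac12(a_i^2+a_i^{-2})\ge1,
\]
where $d\mu$ is a positive volume form on a dense open subset of $\Lambda$.

Let $\epsilon_l$ be the $l$-th elementary symmetric function of the $x_i$. Integrating gives \eqref{defm}, with
\[
\binom njm_j\int_Xh^{2n}=\int\epsilon_{j-c}\,d\mu .
\]
As all $x_i\ge1$, we have $(l+1)\epsilon_{l+1}\ge(n-c-l)\epsilon_l$. For $l=j-c$ this is \eqref{ineq}. The last assertion follows by comparing the coefficients of $s^kt^{2n-k}$ in \eqref{defm}.
\end{proof}

For the rest of this section $X$ has Picard number one, so that $T$ is a simple Hodge structure. The morphism $\lambda\mapsto\lambda_1-\lambda_2$ from $T$ to the cohomology of a resolution of $\Lambda$ kills $\sigma$, and hence it is zero. So the degree-preserving operator $\Lambda_*$ commutes with $e_\lambda$ for $\lambda\in T$. It then commutes with $f_\lambda$, and therefore with $\g_T$. In particular it preserves each $M_k$.

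By Schur's lemma, $\Lambda_*$ followed by the orthogonal projection to $SH$ acts on $SH_k$ as a scalar $\chi_k(\Lambda)$. Equivalently,
\[
\chi_k(\Lambda)=\frac{\langle\Lambda_*z_k,z_k\rangle}{\langle z_k,z_k\rangle}.
\]
We extend $\chi_k$ linearly to combinations of chain correspondences. If $M_k=\R z_k$, then $\chi_k$ is multiplicative under composition.

\begin{Prop}\label{formula}
Let $d=b+1+2(n-k)$. Let $\nu_l$ be the $l$-th moment of the probability measure on $[-1,1]$ proportional to $(1-y^2)^{(d-3)/2}dy$. Thus the odd moments vanish, $\nu_2=1/d$ and $\nu_4=3/(d(d+2))$. Then
\[
\chi_k(\Lambda)=\frac{\sum_{j\le k}\binom kj\nu_{k-j}\,m_j(\Lambda)}{\sum_{j\le k}\binom kj\nu_{k-j}} .
\]
In particular $\chi_k\asymp m_k$.
\end{Prop}

\begin{proof}
The left side of \eqref{defm} equals $(2n)!\,(\exp(-th),\Lambda_*\exp(sh))$. Write $u_{sh}=sh+u'$ and $u_{-th}=-th+v'$, with $u',v'\in\widetilde T_\R$. Then
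\[
q(u')=-s^2q(h),\qquad q(v')=-t^2q(h),\qquad q(u',v')=-\tfrac12(s^2+t^2)q(h).
\]
Expand $(sh+u')^n$, and decompose each power of $u'$ into harmonic parts. This shows that the $SH_k$-component of $\exp(sh)$ is a fixed constant times $s^k$ times the harmonic part of $u'^{\,n-k}$. The same holds for $\exp(-th)$ and $v'$.

Put $y=(s^2+t^2)/2st$. The pairing of the harmonic parts of $u'^{\,l}$ and $v'^{\,l}$ is a constant times $(st)^lP_l(y)$. Here $P_l$ is the Gegenbauer polynomial for $\dim\widetilde T=b+1$; these polynomials are orthogonal for the weight $(1-y^2)^{(b-2)/2}$. We conclude that
\[
F_\Lambda(y):=\sum_j\binom njm_jy^{n-j}=\sum_k\chi_k(\Lambda)\,\gamma_kP_{n-k}(y),
\]
with constants $\gamma_k$ independent of $\Lambda$.

By Rodrigues' formula, the coefficient of $P_{n-k}$ in a polynomial $F$ is a fixed non-zero multiple of $\int_{-1}^1F^{(n-k)}(y)(1-y^2)^{(d-3)/2}dy$. Moreover
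\[
F_\Lambda^{(n-k)}(y)=\frac{n!}{k!}\sum_{j\le k}\binom kjm_jy^{k-j}.
\]
For the diagonal, all $m_j$ and all $\chi_k$ equal $1$. Dividing the coefficient for $\Lambda$ by the one for the diagonal gives the formula.
\end{proof}

\begin{Lem}\label{strict}
Let $\Lambda$ be a chain correspondence of level $c\ge1$.
\begin{enumerate}
\item If $c=1$ and $n\geq3$, then $\chi_2>\chi_1>0$ and $\chi_3>\chi_1$.
\item For $\mathrm{OG10}$, one has $\chi_4>\chi_2>0$ if $c\le2$, and $\chi_5>\chi_4>0$ if $c\le4$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $c\ge1$, we have $m_0=0$, and \eqref{ineq} shows that $m_j/j$ is non-decreasing. With the appropriate value of $d\geq8$ in each case,
\[
\chi_1=m_1,\qquad\chi_2=\frac{d\,m_2}{d+1},\qquad\chi_3=\frac{d\,m_3+3m_1}{d+3}.
\]
This gives (1). For OG10 we have $b=24$ and $n=5$, so
\[
\chi_2=\frac{31m_2}{32},\qquad\chi_4=\frac{261m_4+58m_2}{320},\qquad\chi_5=\frac{45m_5+18m_3+m_1}{64}.
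\]
From $m_4\ge2m_2$ we get $\chi_4\ge\frac{580}{320}m_2$. From $m_5\ge\frac54m_4$ and $m_3\ge\frac32m_2$ we get $\chi_5\ge(281m_4+135m_2)/320$. This gives (2).
\end{proof}

\section{Degree Gaps and Pseudo-Effective Classes}\label{gaps}

Until the proof of Theorem \ref{A}, the manifold $X$ is of one of our four types and has Picard number one.

\begin{Def}
Let $1\le i<j\le n$. We say that $X$ has an \emph{$(i,j)$-gap} if for every $\varepsilon>0$ there is a chain correspondence $\Lambda$ with $m_i(\Lambda)<\varepsilon\,m_j(\Lambda)$.
\end{Def}

Lemma \ref{strict} suggests producing gaps by taking powers of one correspondence. However, excess intersections can make those powers non-effective. We avoid this by composing on a leaf space of maximal level.

\subsection{The algebra of a leaf space}\label{algebra}
Suppose that $X$ has no $(i,j)$-gap. By Propositions \ref{pointwise} and \ref{formula},
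\begin{equation}\label{nogap}
\chi_i\asymp\chi_j\quad\text{on effective combinations of chain correspondences.}
\end{equation}
Let $c$ be the largest level not exceeding $j$ of a chain correspondence. Then $c\ge1$ by Proposition \ref{existence}, and $c\le i$ by \eqref{nogap}. Let $W$ be a non-empty finite union of projections of chain correspondences of level $c$. Let $B$ be its leaf space, of dimension $2m$, with family $U\subset B\times X$.

Let $\mathcal A\subset\End H^*(B,\R)$ be the span of the classes of admissible subvarieties of $B\times B$ of dimension $2m$. Let $\mathcal N$ be the span of the classes of the non-dominant ones. A composition of correspondences is represented by a cycle supported on the set-theoretic composition. Since $\sim$ is transitive, $\mathcal A$ is an algebra, with the diagonal as unit. By Lemma \ref{dominant}, neither projection of a non-dominant admissible subvariety is dominant. So $\mathcal N$ is a two-sided ideal.

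Put $R=\mathcal A/\mathcal N$, and let $P\subset R$ be the cone of effective real combinations of dominant subvarieties. It spans $R$. It is closed under multiplication, because two dominant correspondences compose with proper intersection over the general points of $B$.

View $U$ as a correspondence from $B$ to $X$. For $a\in\mathcal A$ put $a^X=U\circ a\circ U^t$. If $a$ is the class of an admissible subvariety $N$, then $a^X$ is the pushforward to $X\times X$ of the flat pullback of $N$ to $U\times U$. It is thus an effective combination of chain correspondences.

If $N$ is not dominant, these correspondences project into a nowhere dense closed subset of $W$. Their level then exceeds $c$, and so it exceeds $j$ by the choice of $c$. Hence $\chi_k(N^X)=0$ for $k\le j$. We obtain linear forms
\[
\varphi_k\colon R\to\R,\qquad\varphi_k(a)=\chi_k(a^X)\qquad(k\le j).
\]
By \eqref{nogap}, and because $P$ is closed under powers,
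\begin{equation}\label{growth}
\limsup_{l\to\infty}\varphi_i(a^l)^{1/l}=\limsup_{l\to\infty}\varphi_j(a^l)^{1/l}\qquad\text{for every }a\in P.
\end{equation}

Finally, put $t=U^t\circ U$. This class is supported on the pairs of leaves that meet, so $t\in\mathcal A$. It need not be effective. By construction,
\begin{equation}\label{sandwich}
(a\,t\,a')^X=a^X\circ a'^{\,X}.
\end{equation}
We write $\Gamma=1^X$ for the cycle of pairs of points on a common leaf. It is symmetric, and it is a sum of chain correspondences of level $c$.

\subsection{Existence of gaps}

\begin{Prop}\label{sixgap}
For $\mathrm{K3}^{[3]}$ and $\mathrm{Kum}_3$ there is a $(1,3)$-gap. For $\mathrm{OG6}$ there is a $(1,2)$-gap.
\end{Prop}

\begin{proof}
Let $j$ be $3$ or $2$ accordingly, and suppose that there is no $(1,j)$-gap. Then $c=1$. Take for $W$ the union of the $G$-translates of a uniruled prime divisor.

Over the general point of a dominant component of $t$ not contained in the diagonal, the two leaves are distinct irreducible curves. Their intersection is finite, so that component comes from a proper intersection and has positive multiplicity. Hence $t+r\in P$ for all large real $r$. By \eqref{sandwich},
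\[
\varphi_k((t+r)^l)=\chi_k\big(\Gamma\circ(\Gamma+r)^l\big).
\]
As $M_1=\R h$, the left side of \eqref{growth} for $a=t+r$ is $\chi_1(\Gamma)+r$.

The operator $\Gamma_*$ commutes with $G$. It is self-adjoint on the space $M_j^G$, which is positive definite by Lemma \ref{mult}. Decompose $z_j$ into eigenvectors with distinct eigenvalues, and let $\rho$ be the largest eigenvalue that occurs. Then $\rho\ge\chi_j(\Gamma)>\chi_1(\Gamma)>0$ by Lemma \ref{strict}. For large $r$ the right side of \eqref{growth} is $\rho+r$, a contradiction.
\end{proof}

\begin{Prop}\label{tengap}
For $\mathrm{OG10}$ there are $(1,2)$-, $(2,4)$- and $(4,5)$-gaps.
\end{Prop}

\begin{proof}
Let $(i,j)$ be one of these pairs, and suppose that there is no $(i,j)$-gap. We use the notation of Subsection \ref{algebra}. By Lemma \ref{strict}, $\varphi_j(1)>\varphi_i(1)>0$. For $k\in\{i,j\}$ we have $M_k=\R z_k$, so \eqref{sandwich} gives
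\begin{equation}\label{rankone}
\varphi_k(a\,t\,a')=\varphi_k(a)\,\varphi_k(a').
\end{equation}

Let $E_k$ be the quotient of $R$ by the left ideal $\{a:\varphi_k(Ra)=0\}$, and let $v_k\in E_k$ be the class of $1$. The form $\varphi_k$ descends to $E_k$. The vectors $av_k$ span $E_k$, and the forms $x\mapsto\varphi_k(a'x)$ span its dual.

By \eqref{rankone}, $t$ acts on $E_k$ as $x\mapsto\varphi_k(x)v_k$. So the operators $a\,t\,a'$ span $\End(E_k)$, and the trace of $t$ on $E_k$ is $\varphi_k(1)$. The simple modules $E_i$ and $E_j$ are therefore not isomorphic. It follows that
\[
R\longrightarrow\End(E_i)\times\End(E_j)
\]
is surjective. The image of the spanning convex cone $P$ thus has non-empty interior.

Each of the following conditions holds on a dense open subset of $\End(E_i)\times\End(E_j)$:
\begin{itemize}
\item the two operators have different spectral radii;
\item for $k=i,j$, the vector $v_k$ is cyclic for the operator on $E_k$, and $\varphi_k$ is cyclic for its transpose.
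\end{itemize}
Choose $a\in P$ satisfying both. By the second condition, $\limsup\varphi_k(a^l)^{1/l}$ is the spectral radius of $a$ on $E_k$. The first condition now contradicts \eqref{growth}.
\end{proof}

\subsection{From gaps to coisotropic classes}

\begin{Lem}\label{CS}
Let $\theta$ be a pseudo-effective class of codimension $k$, $2\le k\le n$, on any projective HK manifold. If $\int\theta\,(\sigma\bar\sigma)^{n-k+1}h^{k-2}=0$, then $\theta$ is coisotropic.
\end{Lem}

\begin{proof}
Let $Z$ be an effective cycle of codimension $k$. Up to a positive constant, $\int_Z(\sigma\bar\sigma)^{n-k+1}h^{k-2}$ is the squared $L^2$-norm of $\sigma^{n-k+1}|_Z$. For a closed smooth form $\psi$ of complementary degree, the Cauchy--Schwarz inequality gives
\[
\Big|\int_Z\sigma^{n-k+1}\wedge\psi\Big|^2\le C_\psi\int_Z(\sigma\bar\sigma)^{n-k+1}h^{k-2}\int_Zh^{2n-k}.
\]
Pass to the limit and use Poincar\'e duality.
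\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Effective classes on a very general polarized deformation of $(X,h)$ specialize to effective classes on $X$. The equations in (1) are preserved by parallel transport. To prove (1) we may thus assume that $X$ has Picard number one.

There are chain correspondences $\Lambda_l$ with $m_k(\Lambda_l)>0$ and $m_{k-2}(\Lambda_l)/m_k(\Lambda_l)\to0$. For $k=2$, take a fixed one of level $1$. For $k\geq3$, use Propositions \ref{sixgap} and \ref{tengap} and the monotonicity of the $m_j$.

The class $\theta_l=\Lambda_{l*}(h^k)$ is effective, of degree $\delta_k(\Lambda_l)\asymp m_k(\Lambda_l)$. It is killed by $\so(T)$, because $h^k$ is. On $\Lambda_l$ we have $\sigma_1=\sigma_2$. Also, $C\omega^{2n-2k+2}-(\sigma\bar\sigma)^{n-k+1}$ is a strongly positive form for large $C$. Hence
\[
\int_X\theta_l\,(\sigma\bar\sigma)^{n-k+1}h^{k-2}\le C\int_{\Lambda_l}h_1^{2n-k+2}h_2^{k-2}\asymp m_{k-2}(\Lambda_l).
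\]
Effective classes of degree $1$ form a bounded set. Let $\theta$ be a limit point of the classes $\theta_l/\delta_k(\Lambda_l)$. It is pseudo-effective of degree $1$, and $\sigma^{n-k+1}\theta=0$ by Lemma \ref{CS}.

The connected group with Lie algebra $\so(T_\C)$ acts by ring automorphisms and fixes $\theta$. It is transitive on the non-zero isotropic vectors of $T_\C$. This proves (1).

For (2), approximate $\theta$ by effective cycles on the original manifold. A sufficiently close cycle satisfies the required inequality, and then so does one of its components.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $k=n$. Isotropic vectors span $T_\C$, so $\theta$ is killed by all $e_\lambda$ with $\lambda\in T$. It has middle degree, so it is killed by the $f_\lambda$ as well. Thus $\theta\in M_n=\R z_n$. Both $\theta$ and $z_n$ have positive degree, so $z_n$ is pseudo-effective.

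The linear form $x\mapsto\int x\,\sigma\bar\sigma h^{n-2}$ is non-negative on the pseudo-effective cone. It cuts out a face containing $z_n$. By Lemma \ref{CS}, every class in this face is killed by $\sigma$. If $(X,h)$ is very general, its Hodge classes are killed by $\so(T)$. The argument above then shows that the face lies in $M_n$, so it is a ray.
\end{proof}

\section{Joining Lagrangian Subvarieties}\label{chains}

Here $X$ has arbitrary Picard number. We write $z_n(h)$ to record the dependence of $z_n$ on $h$.

\begin{Lem}\label{choice}
Let $L_1,L_2\subset X$ be Lagrangian subvarieties. There is an ample class $h$ with $\int_{L_i}z_n(h)\neq0$ for $i=1,2$.
\end{Lem}

\begin{proof}
Let $T_0$ be the transcendental part of $H^2(X,\Q)$, and put $\widetilde T_0=\Q\alpha\oplus T_0\oplus\Q\beta$. The class $[L_i]$ is killed by $\sigma$, and hence by the simple Hodge structure $T_0$. It has middle degree, so it is invariant under $\so(\widetilde T_0)$.

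Regard the orthogonal projection of $[L_i]$ to $SH$ as a harmonic polynomial $\Pi_i$ on $\widetilde H=\mathrm{NS}(X)_\Q\oplus\widetilde T_0$. It is non-zero, since $L_i$ has positive degree. By invariance,
\[
\Pi_i=\sum_lp_l\,Q^l,
\]
where $Q$ is the quadratic form on $\widetilde T_0$ and the $p_l$ are polynomials on $\mathrm{NS}(X)_\Q$. Let $l$ be minimal with $p_l\ne0$. If $l\ge1$, the coefficient of $Q^{l-1}$ in the Laplacian of $\Pi_i$ is $2l(2l+\dim\widetilde T_0-2)\,p_l\ne0$. So $l=0$, and $\Pi_i$ does not vanish identically on $\mathrm{NS}(X)_\Q$.

The $\g_T$-invariant class $z_n(h)$ is a non-zero multiple of the harmonic projection of the tensor $h^n\in\Sym^n\widetilde H$. So $\int_{L_i}z_n(h)$ is a non-zero multiple of $\Pi_i(h)$. Ample classes are Zariski dense in $\mathrm{NS}(X)_\Q$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $L_1,L_2$ be Lagrangian subvarieties, and choose $h$ as in Lemma \ref{choice}. Let $X'$ be a very general small deformation of $(X,h)$, and identify the cohomology rings of $X$ and $X'$. By Proposition \ref{tengap}, $X'$ has chain correspondences $\Lambda_l$ with $m_4(\Lambda_l)/m_5(\Lambda_l)\to0$.

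Let $\phi,\psi$ be smooth forms on $X'$ of types $(r,s)$ and $(10-r,10-s)$. Then
\[
\Big|\int_{\Lambda_l}\phi_1\wedge\psi_2\Big|^2\le C_{\phi,\psi}\,\delta_r(\Lambda_l)\,\delta_s(\Lambda_l).
\]
This is Dinh's inequality \cite{Di}. It follows from Cauchy--Schwarz after writing $\phi_1\wedge\psi_2$ locally as a sum of products of a $(10,0)$-form and a $(0,10)$-form.

By Proposition \ref{pointwise}, the classes $[\Lambda_l]/m_5(\Lambda_l)$ are therefore bounded. Any limit point $\Theta$ acts by zero on $H^{r,s}(X')$ for $(r,s)\neq(5,5)$. It is non-zero, because $\delta_5\asymp m_5$. Since $\Theta_*$ commutes with $\g_T$, its image is a $\g_T$-module concentrated in middle degree. So the image lies in $M_5=\R z_5$. The same holds for the transpose. Hence $\Theta$ is a non-zero multiple of $z_5(h)\otimes z_5(h)$, and
\[
\Theta\cdot[L_1\times L_2]\neq0 .
\]

Thus $[\Lambda_l]\cdot[L_1\times L_2]\neq0$ for some $l$. Specialize $\Lambda_l$ to a cycle on $X\times X$. Its components are admissible, and one of them meets $L_1\times L_2$. This gives $x_1\in L_1$ and $x_2\in L_2$ with $x_1\sim x_2$.

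By definition, the orbit of a point of $S_5X$ contains a five-dimensional subvariety. Such a subvariety is Lagrangian \cite[Corollary 1.2]{Vo1}. Points related by $\sim$ are rationally equivalent, so the remaining assertions follow.
\end{proof}

\begin{Ex}
Denisi and R\'ios Ortiz proved that a codimension $k$ component of the augmented, stable or restricted base locus of a big divisor is contained in $S_kX$ \cite[Section 2]{DR}. On a manifold of OG10 type, all five-dimensional components of all these loci therefore carry one and the same point class.
\end{Ex}

\begin{Ex}
Let $X\to\mathbf P^5$ be a Lagrangian fibration of OG10 type with a rational section. The closure of the section is a rational fivefold, so its points have a common class $o\in\mathrm{CH}_0(X)$. By Theorem \ref{B}, $S_5X$ is exactly the orbit of $o$, and every Lagrangian subvariety of $X$ contains a point of class $o$.
\end{Ex}

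\section{Final Remarks and Some Questions}\label{final}

\subsection{Are the coisotropic classes pseudo-effective for all types?}
Propositions \ref{pointwise} and \ref{formula} do not use the deformation type. Neither does Subsection \ref{algebra}, once a uniruled divisor is available. The restriction comes from Lemma \ref{mult}, which lets us pass from the matrix coefficients $\chi_k$ to eigenvalues. Already for $\mathrm{K3}^{[4]}$, each of $M_2$, $M_3$, $M_4$ has dimension greater than one.

\begin{Ques}
Does every projective HK manifold of dimension $2n\ge4$ and Picard number one have an $(n-1,n)$-gap?
\end{Ques}

\subsection{Is the Lagrangian ray effective?}
In the very general case of Corollary \ref{cor1}, the ray is rational, and every effective cycle on it is Lagrangian. The existence of a Lagrangian subvariety is thus equivalent to a positive answer to the following question.

\begin{Ques}
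Let $(X,h)$ be very general of type $\mathrm{K3}^{[3]}$ or $\mathrm{OG10}$. Is some positive multiple of $z_n$ effective?
\end{Ques}

\end{document}
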